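\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Fact}[Prop]{Fact}
\theoremstyle{definition}
\newtheorem{Rem}[Prop]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cconv}{\overline{\mathrm{conv}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\rint}{rint}
\DeclareMathOperator{\conv}{conv}

\title{Unique Representation of Monotone Operators\\ beyond the Radon--Nikod\'ym Property}
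\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Armeniakos and Daniilidis described the convex functions $f$ whose subdifferential has a single representative function, assuming that the space has the Radon--Nikod\'ym property and that $\dom f$ and $\dom f^*$ have interior points. We extend their theorem to every Banach space whose separable subspaces are slicely countably determined. For norm$\,\times\,$weak$^*$ lower semicontinuous representatives, we show that it fails in every other Banach space. Relative interiors suffice exactly when the space does not contain $\ell^1$, and the interiority assumptions can be removed exactly in finite dimensions. We also disprove their conjectured classification of uniquely representable operators, and show that their conjecture on paramonotone operators holds precisely in finite dimensions.
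\end{abstract}

\section{Introduction}

Let $X$ be a real Banach space with dual $X^*$, and let $\Gamma_0(X)$ be the set of proper, convex, lower semicontinuous (lsc) functions on $X$. The \emph{Fitzpatrick family} $\mathcal F_A$ of a maximal monotone operator $A:X\rightrightarrows X^*$ consists of its \emph{representative functions}: those $h\in\Gamma_0(X\times X^*)$ for which $h(x,x^*)\ge\ip{x}{x^*}$ everywhere, with equality on the graph $\Gr A$. Fitzpatrick~\cite{Fitz} showed that its least element is
\begin{equation}\label{eq:F}
F_A(x,x^*)=\sup_{(a,a^*)\in\Gr A}\bigl\{\ip{x}{a^*}+\ip{a}{x^*}-\ip{a}{a^*}\bigr\},
\end{equation}
and that $F_A(x,x^*)=\ip{x}{x^*}$ only on $\Gr A$. When $A=\partial f$, the family also contains
\[
\Phi_f(x,x^*)=f(x)+f^*(x^*).
\]

We say that $A$ is \emph{uniquely representable} if $\mathcal F_A=\{F_A\}$, and \emph{$w^*$-uniquely representable} if $F_A$ is the only member of $\mathcal F_A$ that is lsc for the norm$\,\times\,$weak$^*$ topology. The first property implies the second, and they coincide in reflexive spaces. For a subdifferential, the second is equivalent to $F_{\partial f}=\Phi_f$, which is the criterion used in~\cite[Lemma~3.1]{AD}. The two properties differ in general (Proposition~\ref{prop:daugavet}), so we keep track of both.

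Sublinear functions and indicator functions have uniquely representable subdifferentials, by Bartz, Bauschke, Borwein, Reich and Wang~\cite{BBBRW}. Armeniakos and Daniilidis~\cite{AD} introduced a class containing both. We call $f$ \emph{elementary} if
\begin{equation}\label{eq:form}
f(x)=\sigma_{\V}(x-\widehat x)+i_{\overline{K+C}}(x)+\ip{x}{\overline x^*}+c\qquad(x\in X),
\end{equation}
where $K\subseteq X$ is closed and convex, $\widehat x\in K$, $C\subseteq X$ is a closed convex cone, $\overline x^*\in X^*$, $c\in\R$, and $\V\subseteq X^*$ is $w^*$-closed and convex with $0\in\V\perp K-K$. Here $\sigma$ and $i$ denote support and indicator functions.

According to~\cite[Theorem~B]{AD}, if $X$ has the Radon--Nikod\'ym property (RNP) and both $\dom f$ and $\dom f^*$ have nonempty interior, then $\partial f$ is uniquely representable if and only if $f$ is elementary. The proof relies on Fr\'echet differentiability of $f^*$. In finite dimensions the interiority assumptions are not needed~\cite[Theorem~4.18]{AD}. Whether they or the RNP are needed in general was left open in~\cite[Remark~4.15]{AD}. This leads to the question:

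\begin{center}
\emph{In which Banach spaces does unique representation force the form \eqref{eq:form}?}
\end{center}

The answer involves the \emph{slicely countably determined} (SCD) spaces of Avil\'es, Kadets, Mart\'in, Mer\'i and Shepelska~\cite{SCD}. We call $X$ \emph{separably SCD} if all its closed separable subspaces are SCD. This class contains all strongly regular spaces, in particular those with the RNP. It also contains all spaces without a copy of $\ell^1$, in particular $c_0$ and all Asplund spaces.

\medskip
\textit{Contributions.}
\medskip

In Section~\ref{sec:3} we prove the following extension of~\cite[Theorem~B]{AD}, without using points of differentiability. We write $\rint$ for the interior relative to the norm-closed affine hull.

\begin{thmA}
Let $f\in\Gamma_0(X)$ and assume one of the following:
\begin{itemize}
\item[\rm(H1)] $X$ is separably SCD, and $\inte\dom f$ and $\inte\dom f^*$ are nonempty;
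\item[\rm(H2)] $X$ contains no copy of $\ell^1$, and $\rint\dom f$ and $\rint\dom f^*$ are nonempty.
\end{itemize}
Then the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\partial f$ is uniquely representable;
\item[\rm(ii)] $\partial f$ is $w^*$-uniquely representable;
\item[\rm(iii)] $f$ is elementary, with $K+C$ contained in the closed affine hull of $\dom f$.
\end{itemize}
\end{thmA}

Under (H1) the inclusion in (iii) is automatic. In Section~\ref{sec:4} we show that both classes of spaces are optimal.

\begin{thmB}
Let $\mathcal U(X)$ be the set of $f\in\Gamma_0(X)$ such that $\partial f$ is $w^*$-uniquely representable.
\begin{itemize}
\item[\rm(a)] Every $f\in\mathcal U(X)$ with $\inte\dom f\neq\varnothing$ and $\inte\dom f^*\ne\varnothing$ is elementary if and only if $X$ is separably SCD.
\item[\rm(b)] Every $f\in\mathcal U(X)$ with $\rint\dom f\neq\varnothing$ and $\rint\dom f^*\ne\varnothing$ is elementary if and only if $X$ contains no copy of $\ell^1$.
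\item[\rm(c)] Every $f\in\mathcal U(X)$ is elementary if and only if $\dim X<\infty$. Each infinite-dimensional space carries a counterexample with $\dom f=X$ and another with $\dom f^*=X^*$.
\end{itemize}
The counterexamples in {\rm(b)} and {\rm(c)} have uniquely representable subdifferentials. The same can be achieved in {\rm(a)} when $X=L^1[0,1]$.
\end{thmB}

For general operators, \cite[Theorem~A]{AD} states that a uniquely representable $3$-monotone operator is a subdifferential. It is conjectured in~\cite[Remark~3.6]{AD} that $3^*$-monotonicity or paramonotonicity suffices. It is further conjectured in~\cite[Conjecture~4.16]{AD} that every uniquely representable operator is either linear and skew, or the subdifferential of an elementary function. Section~\ref{sec:5} settles these three conjectures.

\begin{thmC}
{\rm(a)} If $\dim X\ge2$, there is a uniquely representable, $3^*$-monotone operator on $X$ which is neither linear nor a subdifferential.

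{\rm(b)} Every uniquely representable paramonotone operator on $X$ is a subdifferential if and only if $\dim X<\infty$.
\end{thmC}

\noindent\textit{Organization of the paper.} Section~2 collects background material and criteria for unique representation. Theorems~A, B and~C are proved at the ends of Sections~\ref{sec:3}, \ref{sec:4} and~\ref{sec:5}, respectively.

\section{Preliminaries}

We regard $X$ as a subspace of $X^{**}$ and write $B_X$ for its closed unit ball. Closures are taken in norm unless stated otherwise. For standard convex analysis we refer to~\cite{Rock,Zal}.

\medskip
\noindent\textbf{Convex functions.} For $f\in\Gamma_0(X)$, define the Fenchel--Young gap
\[
G(\xi,x^*)=f^{**}(\xi)+f^*(x^*)-\ip{\xi}{x^*}\ \ge 0\qquad(\xi\in X^{**},\ x^*\in X^*).
\]
Its zero set in $X\times X^*$ is $\Gr\partial f$. On $\inte\dom f$ the function $f$ is locally Lipschitz and subdifferentiable, and for each $x$ in this set $\{x^*:G(x,x^*)\le1\}$ is bounded. Taking limits along segments gives the following standard fact.

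\begin{Fact}\label{fact:seg}
If $g,h\in\Gamma_0(X)$ agree on $\rint\dom g\ne\varnothing$, then they agree on $\overline{\dom g}$.
\end{Fact}

\begin{Fact}[Br\o ndsted--Rockafellar~\cite{BR}]\label{fact:BR}
If $(x,x^*)\in X\times X^*$ and $G(x,x^*)\le\e$, there is $(b,b^*)\in\Gr\partial f$ with $\|b-x\|\le\sqrt\e$ and $\|b^*-x^*\|\le\sqrt\e$. In particular, $\Img\partial f$ is dense in $\dom f^*$.
\end{Fact}

We extend $F_{\partial f}$ to $X^{**}\times X^*$ by formula~\eqref{eq:F}, and we extend $\Phi_f$ by $\Phi_f(\xi,x^*)=f^{**}(\xi)+f^*(x^*)$. The inequality $F_{\partial f}\le\Phi_f$ persists. Subdifferentials are maximal monotone and of type (NI); the latter property reads as follows (see~\cite{Rock70} and~\cite[Section~1.1]{BY}).

\begin{Fact}\label{fact:NI}
$F_{\partial f}(\xi,x^*)\ge\ip{\xi}{x^*}$ for all $(\xi,x^*)\in X^{**}\times X^*$.
\end{Fact}

\noindent\textbf{SCD sets.} A \emph{slice} of a bounded convex set $E$ is a nonempty intersection of $E$ with an open half-space. A countable family of nonempty subsets of $E$ is \emph{determining} if $E\subseteq\cconv\,B$ for every $B\subseteq E$ meeting all its members. The set $E$ is \emph{SCD} if it has a determining family of slices. A separable space is SCD if all its nonempty bounded convex subsets are.

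\begin{Fact}[{\cite[Proposition~2.18 and Examples~3.2]{SCD}}]\label{fact:SCD}
A bounded convex set with a determining family of relatively weakly open sets is SCD. A separable space is SCD if it is strongly regular or contains no copy of $\ell^1$.
\end{Fact}

\noindent\textbf{Criteria for unique representation.} For $z=(x,x^*)$ and $w=(y,y^*)$ in $X^{**}\times X^*$, put
\[
q(z)=\ip{x}{x^*},\qquad [z,w]=\ip{x}{y^*}+\ip{y}{x^*}.
\]
For a function $h$ on $X\times X^*$, let $h^\#(z)=\sup_{w\in X\times X^*}\{[z,w]-h(w)\}$. Let $P_A$ be the norm-lsc convex envelope of $q+i_{\Gr A}$. It is the largest element of $\mathcal F_A$, and $P_A^\#=F_A$.

\begin{Lem}\label{lem:two}
The operator $\partial f$ is $w^*$-uniquely representable if and only if $F_{\partial f}=\Phi_f$ on $X\times X^*$. It is uniquely representable if and only if $F_{\partial f}=\Phi_f$ on $X^{**}\times X^*$.
\end{Lem}

\begin{proof}
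We have $\Phi_f^\#=\Phi_f$, and $h^\#\ge P_{\partial f}^\#=F_{\partial f}$ for every $h\in\mathcal F_{\partial f}$. If $F_{\partial f}=\Phi_f$ on $X^{**}\times X^*$, then $h^\#\ge\Phi_f^\#$, and the Fenchel--Moreau theorem gives $h\le\Phi_f=F_{\partial f}\le h$. If the equality holds only on $X\times X^*$, the same argument applies to every norm$\,\times\,$weak$^*$ lsc $h$, because $X\times X^*$ is its own dual for this topology.

Conversely, $F_{\partial f}$ and $\Phi_f$ are both norm$\,\times\,$weak$^*$ lsc on $X\times X^*$, which completes the first equivalence. If $\mathcal F_{\partial f}$ is a singleton, then $P_{\partial f}=\Phi_f$, and applying $\#$ completes the second.
\end{proof}

\begin{Lem}\label{lem:crit}
Let $f\in\Gamma_0(X)$ and $z=(\xi,x^*)\in X^{**}\times X^*$.
\begin{itemize}
\item[\rm(a)] If $F_{\partial f}(z)<+\infty$, then $\xi\in\overline{\dom f}^{\,w^*}$ and $x^*\in\overline{\dom f^*}$.
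\item[\rm(b)] If $(a_n,a_n^*)\in X\times X^*$ and $G(a_n,a_n^*)\to0$, then
\[
F_{\partial f}(z)\ge\limsup_n\bigl\{\ip{a_n}{x^*}-f(a_n)+\ip{\xi}{a_n^*}-f^*(a_n^*)\bigr\}.
\]
\item[\rm(c)] If $\Phi_f(z)<+\infty$, then $F_{\partial f}(z)=\Phi_f(z)$ if and only if
\begin{equation}\label{eq:crit}
\inf_{(a,a^*)\in X\times X^*}\bigl\{G(\xi,a^*)+G(a,a^*)+G(a,x^*)\bigr\}=0.
\end{equation}
In that case the infimum over $\Gr\partial f$ is also zero.
\end{itemize}
\end{Lem}

\begin{proof}
Write $F=F_{\partial f}$.

(a) For $u^*\in X^*$ and $t>0$, Fact~\ref{fact:NI} gives
\[
\ip{\xi}{x^*+tu^*}\le F(\xi,x^*+tu^*)\le F(z)+t\sigma_{\dom f}(u^*).
\]
Letting $t\to\infty$ yields $\ip{\xi}{u^*}\le\sigma_{\dom f}(u^*)$. Perturbing $\xi$ instead yields $\ip{\eta}{x^*}\le\sigma_{\dom f^*}(\eta)$ for all $\eta\in X^{**}$. Both claims follow by separation.

(b) Let $z_n=(a_n,a_n^*)$ and $0<t<1$. By Fact~\ref{fact:NI}, convexity and $F\le\Phi_f$,
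\[
q\bigl((1-t)z_n+tz\bigr)\le(1-t)\bigl(q(z_n)+G(z_n)\bigr)+tF(z).
\]
Expanding the left side, we get
\[
F(z)\ge(1-t)\bigl([z,z_n]-q(z_n)\bigr)+tq(z)-\tfrac{1-t}{t}\,G(z_n).
\]
Use $q(z_n)\le f(a_n)+f^*(a_n^*)$, let $n\to\infty$, and then let $t\to0$.

(c) The expression in braces in (b) equals $\Phi_f(z)-G(\xi,a_n^*)-G(a_n,x^*)$, so \eqref{eq:crit} is sufficient. The rest follows from
\[
\Phi_f(z)-F(z)=\inf_{(a,a^*)\in\Gr\partial f}\{G(\xi,a^*)+G(a,x^*)\},
\]
a rewriting of \eqref{eq:F} which is essentially~\cite[Lemma~4.9]{AD}.
\end{proof}

\noindent\textbf{Two reductions.} The map $h\mapsto h(\cdot+z_0)-[\cdot,z_0]-q(z_0)$ identifies the representatives of $\Gr A$ and of $\Gr A-z_0$. Hence the hypotheses and the three conditions of Theorem~A are unchanged when $f$ is translated or a continuous affine function is added to it.

Next, let $N\subseteq Y\subseteq X$ be closed subspaces, and let $Q:Y\to Y/N$ and $R:N^\perp\to(Y/N)^*$ be the natural surjections, where $N^\perp\subseteq X^*$. The \emph{lift} of $g\in\Gamma_0(Y/N)$ is the function $f$ equal to $g\circ Q$ on $Y$ and to $+\infty$ elsewhere. Its conjugate is $g^*\circ R$ on $N^\perp$ and $+\infty$ elsewhere. Since $Q$ and $R$ are open, $\dom f$ and $\dom f^*$ have nonempty relative interiors if and only if $\dom g$ and $\dom g^*$ do.

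\begin{Lem}\label{lem:lift}
Let $f$ be the lift of $g$. Then $\partial f$ is uniquely (resp.\ $w^*$-uniquely) representable if and only if $\partial g$ is. If $g$ is elementary, then $f$ is elementary with $K+C\subseteq Y$.
\end{Lem}

\begin{proof}
The graph of $\partial f$ is the preimage of $\Gr\partial g$ under $Q\times R$. Identifying $Y^{**}$ with $Y^{\perp\perp}$, we obtain on $Y^{**}\times N^\perp$
\[
F_{\partial f}=F_{\partial g}\circ(Q^{**}\times R),\qquad\Phi_f=\Phi_g\circ(Q^{**}\times R).
\]
Outside this set $F_{\partial f}=\Phi_f=+\infty$, by Lemma~\ref{lem:crit}(a). As $Q$, $Q^{**}$ and $R$ are onto, Lemma~\ref{lem:two} gives the first claim. For the second, take the preimages under $Q$, $Q$ and $R$ of the sets $K$, $C$ and $\V$ associated with $g$. Taking preimages under $Q$ commutes with closure, since $Q$ is open.
\end{proof}

\section{Case of Subdifferential Operators}\label{sec:3}

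\subsection{A Rectangle inside the Graph}

In this subsection $\partial f$ is $w^*$-uniquely representable, and the sets
\[
U=\inte\dom f,\qquad U^*=\inte\dom f^*
\]
are nonempty. For $a\in X$ and $y\in U$, put
\[
\gamma(a,y)=\sup_{w^*\in\partial f(y)}G(a,w^*)=f(a)-f(y)+f'(y;y-a).
\]
The first expression shows that $\gamma(\cdot,y)$ is nonnegative, convex and lsc, and that $\gamma(a,y)=0$ if and only if $\partial f(y)\subseteq\partial f(a)$. The second shows that $\gamma(a,\cdot)$ is upper semicontinuous on $U$.

Let $B^*\subseteq U^*$ be an open ball on which $f^*$ is Lipschitz. Then $K_0=(\partial f)^{-1}(B^*)$ is bounded. For $y\in U$ and $\e>0$, set
\[
K_0(y,\e)=\{a\in K_0:\ \gamma(a,y')<\e\text{ for some }y'\in U\text{ with }\|y'-y\|<\e\}.
\]

\begin{Lem}\label{lem:hull}
For all $y\in U$ and $\e>0$, we have $K_0\subseteq\cconv\,K_0(y,\e)$.
\end{Lem}

\begin{proof}
Fix $k\in K_0$, $k^*\in\partial f(k)\cap B^*$ and $u^*\in X^*$. Choose $s>0$ with $x^*=k^*+su^*\in B^*$. By Lemma~\ref{lem:crit}(c), there are $(a_n,a_n^*)\in\Gr\partial f$ with
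\[
G(y,a_n^*)+G(a_n,x^*)\to0.
\]
The sequence $(a_n^*)$ is bounded because $y\in U$. Fact~\ref{fact:BR} gives $(b_n,b_n^*)\in\Gr\partial f$ with $b_n-a_n\to0$ and $b_n^*\to x^*$. Discarding finitely many terms, we have $b_n\in K_0$. Moreover,
\[
G(b_n,a_n^*)=f(b_n)-f(a_n)-\ip{b_n-a_n}{a_n^*}\le\ip{b_n-a_n}{b_n^*-a_n^*}\to0.
\]
As $K_0$ is bounded, we can fix $t\in(0,1)$ such that all the points $y_n=(1-t)y+tb_n$ lie in $U$ and satisfy $\|y_n-y\|<\e$. For $w^*\in\partial f(y_n)$,
\begin{align*}
(1-t)G(y,w^*)+tG(b_n,w^*)&=(1-t)f(y)+tf(b_n)-f(y_n)\\
&\le(1-t)G(y,a_n^*)+tG(b_n,a_n^*).
\end{align*}
Hence $\gamma(b_n,y_n)\to0$, and $b_n\in K_0(y,\e)$ for large $n$. Finally, $\ip{b_n-k}{b_n^*-k^*}\ge0$ by monotonicity, so $\liminf_n\ip{b_n-k}{u^*}\ge0$. Since $u^*$ is arbitrary, the separation theorem concludes the proof.
\end{proof}

The next step is the only place in this section where the SCD property is used. The idea of combining determining slices with Baire's theorem comes from the applications to the Daugavet equation in~\cite{SCD}.

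\begin{Prop}\label{prop:rect}
If $X$ is separably SCD, then
\[
(\partial f)^{-1}(U^*)\times\partial f(U)\subseteq\Gr\partial f.
\]
\end{Prop}

\begin{proof}
Fix $k\in(\partial f)^{-1}(U^*)$ and $x\in U$, and choose $B^*$ so that $k\in K_0$. Membership in a closed convex hull involves only countably many points. Starting from $\{k\}$ and $\{x\}$ and applying Lemma~\ref{lem:hull} repeatedly, we therefore obtain countable sets $E\subseteq K_0$ and $D\subseteq U$, with $k\in E$ and $x\in D$, such that for all $y\in D$ and $j\in\N$
\begin{equation}\label{eq:sat}
E\subseteq\cconv\bigl\{a\in E:\ \gamma(a,y')<1/j\text{ for some }y'\in D\text{ with }\|y'-y\|<1/j\bigr\}.
\end{equation}
Let $(S_n)$ be a determining sequence of slices of $\conv E$. In the Baire space $Z=\overline D\cap U$, consider the open sets
\[
O_{n,j}=\{y\in Z:\ \gamma(a,y)<1/j\text{ for some }a\in S_n\}.
\]
Every $S_n$ meets $E$, hence meets each of the sets in braces in \eqref{eq:sat}. Thus every $O_{n,j}$ is dense in $Z$, and so is $\bigcap_{n,j}O_{n,j}$.

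Let $y$ belong to this intersection. For each $j$, the closed convex set $\{\gamma(\cdot,y)\le1/j\}$ meets every $S_n$, so it contains $k$. Therefore $\gamma(k,y)=0$. In particular, $f$ has a common subgradient at $k$ and $y$, and is affine on $[k,y]$. Letting $y\to x$ and using continuity of $f$ on $U\supseteq(k,x]$, we see that $f$ is affine on $[k,x]$.

This holds for every $x\in U$. Applying it to $x+t(x-k)$ for a small $t>0$ gives $f'(x;x-k)=f(x)-f(k)$, that is, $\gamma(k,x)=0$.
\end{proof}

We now recover $f$ from this rectangle. The sets $K$ and $\V$ below are chosen as in~\cite[Section~4.1]{AD}, with subgradients in place of Fr\'echet derivatives.

\begin{Prop}\label{prop:form}
If $X$ is separably SCD, then $f$ is elementary.
\end{Prop}

\begin{proof}
The sets $K_1=(\partial f)^{-1}(U^*)$ and $\V_1=\partial f(U)$ are nonempty, the first by Fact~\ref{fact:BR}. After a translation and the addition of an affine function, we may assume that $0\in K_1$, $0\in\V_1$ and $f(0)=0$. Proposition~\ref{prop:rect} then gives $f\ge0$, $f=0$ on $K_1$, $f^*=0$ on $\V_1$, and $\V_1\perp K_1$. Put
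\[
K=\cconv\,K_1,\qquad\V=\cconv^{\,w^*}\V_1 .
\]

\textit{Step 1: the values of $f$ and $f^*$.} We have $0\le\sigma_\V\le f$ and $0\le\sigma_K\le f^*$. If $x\in U$ and $v^*\in\partial f(x)$, then $f(x)=\ip{x}{v^*}\le\sigma_\V(x)$. So $f=\sigma_\V$ on $U$. Likewise $f^*=\sigma_K$ on $U^*\cap\Img\partial f$, and hence on $U^*$ by density and continuity. By Fact~\ref{fact:seg},
\begin{equation}\label{eq:values}
f=\sigma_\V+i_{\overline{\dom f}},\qquad f^*=\sigma_K+i_{\overline{\dom f^*}}.
\end{equation}

\textit{Step 2: $f^*=\sigma_K+i_H$, where $H=\overline{\dom f^*}^{\,w^*}$.} Otherwise there is $u^*\in H\setminus\overline{\dom f^*}$ with $\sigma_K(u^*)<+\infty$. Take a ball $u_0^*+rB_{X^*}\subseteq\dom f^*$. Let $z^*$ be the last point of $[u_0^*,u^*]$ in $\overline{\dom f^*}$, so that
\[
u^*=z^*+\lambda(z^*-u_0^*)\quad\text{for some }\lambda>0.
\]
Since $z^*\in\inte\dom\sigma_K$, we have $\sigma_K\le m<+\infty$ on some closed ball $B$ centered at $z^*$. By \eqref{eq:values}, the convex set
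\[
M=B\cap\overline{\dom f^*}=B\cap\{f^*\le m\}
\]
is $w^*$-compact. There are points outside $M$ arbitrarily close to $z^*$. Separating them from $M$ gives unit vectors $c_n\in X$ with $\sigma_M(c_n)-\ip{c_n}{z^*}\to0$. Fact~\ref{fact:BR}, applied to $\sigma_M$, gives $d_n\in X$ and $d_n^*\in M$ such that $\|d_n\|\to1$, $d_n^*\to z^*$, and $d_n$ attains its maximum over $M$ at $d_n^*$.

For large $n$ the point $d_n^*$ is interior to $B$. By convexity it then maximizes $d_n$ over $\overline{\dom f^*}$, and hence over $H$. In particular, $\ip{d_n}{d_n^*-u_0^*}\ge r\|d_n\|$. Consequently
\[
\ip{d_n}{u^*-d_n^*}=(1+\lambda)\ip{d_n}{z^*-d_n^*}+\lambda\ip{d_n}{d_n^*-u_0^*}>0
\]
for large $n$, which contradicts $u^*\in H$.

\textit{Step 3: the domain of $f$.} The set $\bigcap_{t>0}tH$ is a $w^*$-closed convex cone, so it is the polar $C^\circ$ of a closed convex cone $C\subseteq X$. Since $f\ge0$, Step~2 gives
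\[
\sigma_{\dom f}(u^*)=\sup_{t>0}\frac{f^*(tu^*)}{t}=\sigma_K(u^*)+i_{C^\circ}(u^*)=\sigma_{K+C}(u^*)
\]
for all $u^*\in X^*$. Thus $\overline{\dom f}=\overline{K+C}$, and \eqref{eq:values} shows that $f$ is elementary.
\end{proof}

\subsection{The Converse Implication}

The next statement is a variant of~\cite[Theorem~4.12]{AD} that covers all norm-lsc representatives.

\begin{Prop}\label{prop:converse}
Let $X$ be any Banach space. If $f$ satisfies condition {\rm(iii)} of Theorem~A, and $\rint\dom f$ and $\rint\dom f^*$ are nonempty, then $\partial f$ is uniquely representable.
\end{Prop}

\begin{proof}
We may assume that $\widehat x=0$, $\overline x^*=0$ and $c=0$. Then $K$ and $C$ lie in the closed linear span $Y$ of $\dom f$. The restriction $f|_Y$ is elementary, with $\V$ replaced by the $w^*$-closure of $\V|_Y$, and $f$ is its lift. By Lemma~\ref{lem:lift} we may assume that $Y=X$, so that $\inte\dom f\ne\varnothing$.

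Let $D=\overline{K+C}$. The Fenchel--Rockafellar formula for the conjugate of a sum and the relation $\V\perp K$ give
\[
f^*=i_\V\,\square\,\sigma_D=\sigma_K+i_{\V+C^\circ},\qquad f^{**}=\sigma_\V+i_{\overline D^{w^*}},
\]
where $\square$ is infimal convolution. By Fact~\ref{fact:seg}, $f^*=\sigma_K$ on $\overline{\dom f^*}$. Since $K\times\V\subseteq\Gr\partial f$, we get
\[
F_{\partial f}(\xi,x^*)\ge\sigma_\V(\xi)+\sigma_K(x^*)=\Phi_f(\xi,x^*)\quad\text{on }\overline D^{w^*}\times\overline{\dom f^*}.
\]
Elsewhere $F_{\partial f}=+\infty$, by Lemma~\ref{lem:crit}(a). Now apply Lemma~\ref{lem:two}.
\end{proof}

\begin{proof}[Proof of Theorem A]
The implication (i)$\Rightarrow$(ii) is trivial, and (iii)$\Rightarrow$(i) is Proposition~\ref{prop:converse}. Under (H1), the implication (ii)$\Rightarrow$(iii) is Proposition~\ref{prop:form}.

Assume (H2) and (ii). Normalize $f$ so that $0\in\dom f$ and $0\in\rint\dom f^*$. Let $Y$ and $M$ be the closed linear spans of $\dom f$ and $\dom f^*$. The function $f^*$ is bounded above on some ball $rB_M$. As $f^*$ is $w^*$-lsc, the $w^*$-closure of this ball lies in $\dom f^*\subseteq M$. So $B_M$ is $w^*$-closed, and by the Krein--\v Smulian theorem $M=N^\perp$ for a closed subspace $N$ of $X$. Moreover, $N\subseteq Y$ because $Y^\perp\subseteq\dom f^*$.

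Since $\dom f^*\subseteq N^\perp$, the function $f$ is invariant under $N$. It is thus the lift of some $g\in\Gamma_0(Y/N)$, and $\dom g$ and $\dom g^*$ have nonempty interiors. The space $Y/N$ contains no copy of $\ell^1$, since a bounded lifting of an $\ell^1$-basis is an $\ell^1$-basis. Hence it is separably SCD. Lemma~\ref{lem:lift} and Proposition~\ref{prop:form} now give (iii).
\end{proof}

\section{Optimality of the Assumptions}\label{sec:4}

We shall use two properties of an elementary function $f$.
\begin{itemize}
\item[(E1)] We have $\widehat x\in\dom f$, and $f$ is affine on $[\widehat x,x]$ for every $x\in\dom f$.
\item[(E2)] On $K$, the function $f$ agrees with a continuous affine function on $X$. If $\dom f$ is bounded, then $(K+C)\cap\dom f=K$.
\end{itemize}
Only the last assertion needs an argument. If $k\in K$, $u\in C$ and $k+u\in\dom f$, then $\sigma_\V(u)<+\infty$. Hence $k+tu\in\dom f$ for all $t>0$, and boundedness forces $u=0$.

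\subsection{Spaces That Are Not Separably SCD}

We begin with the example behind the general construction. By~\cite{KSSW}, a space $X\neq\{0\}$ has the \emph{Daugavet property} if and only if $\sup_{a\in S}\|x+a\|=2$ for every unit vector $x$ and every slice $S$ of $B_X$.

\begin{Prop}\label{prop:daugavet}
Let $X\ne\{0\}$ and $d(x)=\max\{\|x\|-1,0\}$. Then $d$ is not elementary, and $\partial d$ is $w^*$-uniquely representable if and only if $X$ has the Daugavet property. The operator $\partial d$ is uniquely representable for $X=L^1[0,1]$, but not for the Daugavet space $X=C[0,1]$.
\end{Prop}

\begin{proof}
Property (E1) fails on a long segment through the origin, whatever $\widehat x$ is.

We have $d^*=\|\cdot\|+i_{B_{X^*}}$ and $d^{**}=\max\{\|\cdot\|-1,0\}$. By Lemmas~\ref{lem:two} and~\ref{lem:crit}, we need only test \eqref{eq:crit} for $\|x^*\|\le1$. If $\|\xi\|\le1$, it holds with $a^*=0$ and $a\in B_X$ almost norming $x^*$. If $\|\xi\|>1$, it holds whenever there are $a_n\in B_X$ and $a_n^*\in B_{X^*}$ with
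\begin{equation}\label{eq:daug}
\ip{a_n}{a_n^*}\to1,\qquad\ip{\xi}{a_n^*}\to\|\xi\|,\qquad\ip{a_n}{x^*}\to\|x^*\|.
\end{equation}
When $\|\xi\|>1>\|x^*\|$, condition \eqref{eq:daug} is also necessary. Indeed,
\[
G(\xi,a^*)\ge(\|\xi\|-1)(1-\|a^*\|),\qquad G(a,x^*)\ge(1-\|x^*\|)\,d(a),
\]
so along a sequence realizing \eqref{eq:crit} we have $\|a_n^*\|\to1$ and $d(a_n)\to0$. Retracting $a_n$ radially to $B_X$ gives \eqref{eq:daug}. The validity of \eqref{eq:daug} for all nonzero $\xi\in X$ and all $x^*$ is exactly the Daugavet property.

Let $X=L^1[0,1]$, $\xi\in X^{**}$ and $\e>0$. Take $v\in B_{L^\infty}$ with $\ip{\xi}{v}>\|\xi\|-\e$. Choose a sign $\theta$ and disjoint sets $E_n$ of positive measure on which $\theta x^*>\|x^*\|-\e$. Let $a_n=\theta\mathbf 1_{E_n}/|E_n|$, and let $a_n^*$ equal $\theta$ on $E_n$ and $v$ elsewhere. Then $\ip{a_n}{a_n^*}=1$ and $\ip{a_n}{x^*}>\|x^*\|-\e$. The sequence $a_n^*-v$ is bounded and disjointly supported, hence weakly null in $L^\infty$. As $\e$ is arbitrary, \eqref{eq:daug} can be achieved.

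For $X=C[0,1]$, take $\ip{\xi}{\mu}=2\mu(\{0\})$ and $x^*=-\delta_0/2$. The last two conditions in \eqref{eq:daug} force $\|a_n^*-\delta_0\|\to0$ and $a_n(0)\to-1$, which contradicts the first.
\end{proof}

In any space that is not separably SCD we now find a one-sided substitute for the Daugavet property. Viewing vectors as functions on a compact set $L$, it allows us to raise such a function on a prescribed open set while almost not raising it elsewhere.

\begin{Lem}\label{lem:bump}
Assume that $X$ is not separably SCD. There are a bounded convex set $E\subseteq X$ containing $0$ and a nonempty $w^*$-compact set $L\subseteq B_{X^*}$ with the following property. For every $k\in E$, every nonempty relatively $w^*$-open $O\subseteq L$, every $x^*\in X^*$ and every $\e>0$, some $k'\in E$ satisfies
\begin{equation}\label{eq:bump}
\sup_{v\in O}\ip{k'}{v}>2,\qquad\ip{k'-k}{v}<\e\quad(v\in L\setminus O),\qquad\ip{k'-k}{x^*}>-\e.
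\end{equation}
\end{Lem}

\begin{proof}
Let $E$ be a nonempty separable bounded convex set that is not SCD, and let $Y$ be its closed linear span. We give $B_{Y^*}$ its compact metrizable $w^*$-topology. The letter $W$ denotes a nonempty relatively weakly open subset of $E$.

\textit{Step 1: exhaustion.} For $k\in E$ and $\delta>0$, call a subset of $B_{Y^*}$ \emph{$(k,\delta)$-small} if it is covered by countably many sets of the form
\[
\{v\in B_{Y^*}:\ \ip{k'-k}{v}\le\delta\text{ for all }k'\in W\}.
\]
Suppose that $B_{Y^*}$ is $(k,1/j)$-small for all $j\in\N$ and all $k$ in a countable dense subset of $E$. Then the countably many sets $W$ involved are determining. Indeed, if $B$ meets all of them and one such $k$ is outside $\cconv\,B$, there are $v\in B_{Y^*}$ and $j$ with $\ip{b-k}{v}>1/j$ for all $b\in B$, and this $v$ is not covered. By Fact~\ref{fact:SCD}, $E$ would be SCD.

Hence $B_{Y^*}$ is not $(k,\delta)$-small for some $k$ and $\delta$. Replacing $E$ by $\frac2\delta(E-k)$, we may take $k=0$ and $\delta=2$. The union of all small open subsets of $B_{Y^*}$ is small, by the Lindel\"of property. Its complement $L_0$ is therefore nonempty and compact, and no nonempty open subset $O$ of $L_0$ is small. In particular,
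\begin{equation}\label{eq:large}
\sup\{\ip{k'}{v}:\ k'\in W,\ v\in O\}>2\qquad\text{for all such }O\text{ and all }W.
\end{equation}

\textit{Step 2: localization.} Let $\mathcal H$ be the space of nonempty compact subsets of $L_0$, with a Hausdorff metric. It is compact. Fix $k\in E$, an open set $O\subseteq L_0$ and $\e>0$. Let $\mathcal H_O$ be the open set of those $L\in\mathcal H$ which meet $O$. Let $\mathcal G(k,O,\e)$ consist of those $L\in\mathcal H_O$ for which there is a finite set $\Lambda\subseteq E$ with $\operatorname{dist}(k,\conv\Lambda)<\e$ and
\[
L\cap O\cap\{v:\ip{k'}{v}>2\}\ne\varnothing,\qquad L\subseteq O\cup\{v:\ip{k'-k}{v}<\e\}\qquad(k'\in\Lambda).
\]
These are open conditions on $L$, so $\mathcal G(k,O,\e)$ is open.

We claim that it is dense in $\mathcal H_O$. It suffices to approximate a finite set $L'\in\mathcal H_O$. Let $O'\subseteq O$ be an open neighborhood, of arbitrarily small diameter, of a point of $L'\cap O$. By \eqref{eq:large}, the point $k$ lies in the weak closure of
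\[
\Bigl\{k'\in E:\ \sup_{v\in O'}\ip{k'}{v}>2,\ \ \ip{k'-k}{v}<\e\text{ for all }v\in L'\Bigr\}.
\]
By Mazur's theorem, this set has a finite subset $\Lambda$ with $\operatorname{dist}(k,\conv\Lambda)<\e$. For each $k'\in\Lambda$, add to $L'$ a point $v\in O'$ with $\ip{k'}{v}>2$. The resulting set belongs to $\mathcal G(k,O,\e)$ and is within $\operatorname{diam}O'$ of $L'$. This proves the claim.

Now let $k$ range over a countable dense subset of $E$, let $O$ range over a countable base of $L_0$, and let $\e$ be rational. By Baire's theorem, some $L_1\in\mathcal H$ avoids all the nowhere dense sets $\mathcal H_O\setminus\mathcal G(k,O,\e)$. If $\operatorname{dist}(k,\conv\Lambda)<\e$, then for each $x^*$ some $k'\in\Lambda$ satisfies $\ip{k'-k}{x^*}\ge-\e\|x^*\|$. By approximation of $k$, the set $L_1\subseteq B_{Y^*}$ therefore has property \eqref{eq:bump}.

\textit{Step 3: passage to $X^*$.} Let $\rho:X^*\to Y^*$ be the restriction map. By compactness and Zorn's lemma, there is a minimal $w^*$-compact set $L\subseteq B_{X^*}$ with $\rho(L)=L_1$. Let $O\subseteq L$ be nonempty and open. By minimality, the open subset $O_1=L_1\setminus\rho(L\setminus O)$ of $L_1$ is nonempty, and $L\cap\rho^{-1}(O_1)\subseteq O$. Thus \eqref{eq:bump} for $(L_1,O_1)$ implies \eqref{eq:bump} for $(L,O)$.
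\end{proof}

\begin{Prop}\label{prop:nonSCD}
If $X$ is not separably SCD, there is a non-elementary $f\in\mathcal U(X)$ with $\inte\dom f\ne\varnothing$ and $\dom f^*=X^*$.
\end{Prop}

\begin{proof}
With $E$ and $L$ as in Lemma~\ref{lem:bump}, define
\[
p=\sigma_L,\qquad D=\{x\in E+B_X:\ p(x)<1\},\qquad f=p+i_{\overline D}.
\]
The function $p$ is $1$-Lipschitz. The set $D$ is convex and bounded, and contains the open unit ball. So the domains are as required.

By Lemmas~\ref{lem:two} and~\ref{lem:crit}, to prove $f\in\mathcal U(X)$ it suffices to verify \eqref{eq:crit} at each $(x,x^*)\in\overline D\times X^*$. Given $\e>0$, choose $a_0=k+b\in D$, with $k\in E$ and $b\in B_X$, such that $G(a_0,x^*)<\e$. Take $0<\eta<\min\{\e,1-p(a_0)\}$. Apply Lemma~\ref{lem:bump} to $k$, $x^*$, $\eta$ and
\[
O=\{v\in L:\ \ip{x}{v}>p(x)-\e\}.
\]
For the resulting $k'$, put $a_t=a_0+t(k'-k)$, which lies in $E+B_X$ for $0\le t\le1$. The continuous function $\psi(t)=\sup_{v\in O}\ip{a_t}{v}$ satisfies
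\[
\psi(0)\le p(a_0)<1<\psi(1).
\]
Choose $t$ with $\psi(t)=p(a_0)$, and write $a=a_t$. By \eqref{eq:bump}, $p(a)\le p(a_0)+\eta<1$. Hence $a\in D$, and $G(a,x^*)\le G(a_0,x^*)+2\eta<3\e$. Take $a^*\in O$ with $\ip{a}{a^*}>p(a_0)-\e$. Since $f^*\le0$ on $L$, we get $G(a,a^*)<2\e$ and $G(x,a^*)<\e$. This proves \eqref{eq:crit}.

Suppose that $f$ is elementary. The open unit ball lies in $\dom f\subseteq\overline{K+C}$, so it lies in $K$ by (E2). Then $p$ is linear, and $L$ is a singleton $\{v\}$. Applying \eqref{eq:bump} with $k=0$, $x^*=-v$ and $\e=1$ gives $2<\ip{k'}{v}<1$, a contradiction.
\end{proof}

\subsection{The Interiority Conditions}

In this subsection $X$ is infinite dimensional and $(e_n,e_n^*)_{n\ge1}$ is a biorthogonal sequence in $X\times X^*$, which we rescale as needed.

\begin{Prop}\label{prop:cube}
There is a non-elementary $f\in\Gamma_0(X)$ with compact domain, and hence with $\dom f^*=X^*$, such that $\partial f$ is uniquely representable.
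\end{Prop}

\begin{proof}
Assume $\|e_n\|=1$. On the compact convex set $D=\{\sum_n\lambda_ne_n:0\le\lambda_n\le2^{-n}\}$ put $f(\sum_n\lambda_ne_n)=\sum_nn\lambda_n$, and put $f=+\infty$ elsewhere. The functionals $a_m^*=\sum_{n\le m}ne_n^*$ minorize $f$ and converge to it uniformly on $D$. So $f\in\Gamma_0(X)$ and $\sup_DG(\cdot,a_m^*)\to0$.

For $x\in D$ and $x^*\in X^*$, let $a$ maximize $x^*-f$ over $D$. The pairs $(a,a_m^*)$ verify \eqref{eq:crit}. As $D$ is $w^*$-closed in $X^{**}$, Lemmas~\ref{lem:two} and~\ref{lem:crit} show that $\partial f$ is uniquely representable.

If $f$ were elementary, $K\subseteq D$ would be compact and $K+C$ would be closed. By (E2), $f$ would agree on $D=K$ with a continuous affine function. Its linear part would take the value $n$ at $e_n$ for all $n$, which is impossible.
\end{proof}

Our second example is built from a strictly convex function, which will matter in Section~\ref{sec:5}. On $\ell^\infty$ consider the norm $|s|=\sum_n2^{-n}|s_n|$, for which the cubes $[-m,m]^{\N}$ are compact. Let $\mathcal C$ be the set of convex, coordinatewise nondecreasing functions $g:\ell^\infty\to\R$ that vanish at $0$ and are $1$-Lipschitz for $|\cdot|$. Uniform convergence on the cubes makes $\mathcal C$ completely metrizable. Write
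\[
\Delta_g(s,t)=g(s)+g(t)-2g\bigl(\tfrac{s+t}2\bigr).
\]

\begin{Lem}\label{lem:generic}
There is a strictly convex $g\in\mathcal C$ such that, for all $s,t\in\ell^\infty$ and $\e>0$, some finitely supported $u\ge0$ satisfies
\begin{equation}\label{eq:generic}
g(s+u)<g(s)+\e,\qquad\Delta_g(s+u,t)<\e.
\end{equation}
\end{Lem}

\begin{proof}
We show that both properties are residual in $\mathcal C$. For $m,n\in\N$, consider the functions $g$ with $\Delta_g>0$ on the compact set of pairs $s,t\in[-m,m]^\N$ such that $|s_n-t_n|\ge1/m$. They form an open set. It is dense, as one sees by taking convex combinations with $\sum_j2^{-j}\log\frac{1+\exp s_j}2\in\mathcal C$. Hence strict convexity is residual.

By the Lipschitz condition, it suffices to obtain \eqref{eq:generic} for rational $\e$ and finitely supported rational $s,t$. For fixed $s,t,\e$, the functions admitting such a $u$ form an open set. To prove density, let $g\in\mathcal C$ and take $n$ beyond the supports of $s$ and $t$. Put $g^{(n)}(r)=g(r_1,\dots,r_n,0,0,\dots)$. Let $\ell$ be an affine minorant of $g^{(n)}$, depending on the first $n$ coordinates, with $\ell(t)=g(t)$. Its $j$th coefficient lies in $[0,2^{-j}]$. Therefore
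\[
g_n(r)=\max\bigl\{g^{(n)}(r),\ \ell(r)+2^{-n-1}r_{n+1}\bigr\}
\]
belongs to $\mathcal C$, and $|g_n-g|\le2^{1-n}m$ on $[-m,m]^\N$. Let $u$ have $(n+1)$st coordinate $2^{n+1}(g(s)-\ell(s))\ge0$ and all other coordinates zero. Then $g_n(s+u)=g_n(s)$. Moreover, $g_n$ coincides with the second term of the maximum at both $s+u$ and $t$, so $\Delta_{g_n}(s+u,t)=0$.
\end{proof}

\begin{Prop}\label{prop:strict}
Assume $\|e_n^*\|=1$, define $T:X\to\ell^\infty$ by $Tx=(\ip{x}{e_n^*})_n$, and let $g$ be as in Lemma~\ref{lem:generic}. Then $f=g\circ T$ is Lipschitz and not elementary, and $\partial f$ is uniquely representable.
\end{Prop}

\begin{proof}
The function $f$ is $1$-Lipschitz. It is strictly convex on each line with direction $e_1$, so (E1) fails.

Consider the norm-compact convex set $M=\{\sum_n\lambda_ne_n^*:0\le\lambda_n\le2^{-n}\}$. Since $g\in\mathcal C$, we have $f\le\sigma_M$, and so $\dom f^*\subseteq M$. By Lemma~\ref{lem:crit}(a), it suffices to prove $F_{\partial f}=\Phi_f$ on $X^{**}\times M$.

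Fix $x^*\in M$, $x,y\in X$ and $\e>0$. Take $u$ as in \eqref{eq:generic} for $s=Ty$ and $t=Tx$. Put $a=y+\sum_nu_ne_n$ and choose $a^*\in\partial f(\frac{a+x}2)$. Then
\[
G(a,a^*)+G(x,a^*)=\Delta_g(Ty+u,Tx)<\e.
\]
Since $\ip{e_n}{x^*}\ge0$ for all $n$, we also have $\ip{a}{x^*}-f(a)>\ip{y}{x^*}-f(y)-\e$. Letting $\e\to0$ in Lemma~\ref{lem:crit}(b) gives
\[
F_{\partial f}(x,x^*)\ge f(x)+\ip{y}{x^*}-f(y).
\]
Taking the supremum over $y$, we obtain $F_{\partial f}=\Phi_f$ on $X\times M$.

For $\xi\in X^{**}$, the vectors $\sum_{n\le m}\ip{\xi}{e_n^*}e_n$ converge to $\xi$ uniformly on $M$. Both $F_{\partial f}(\cdot,x^*)$ and $f^{**}$ are suprema of affine functions with slopes in $M$. Hence the equality extends to $X^{**}\times M$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The three ``if'' parts follow from Theorem~A, since (H2) always holds in finite dimensions. The converse in (a) is Proposition~\ref{prop:nonSCD}, and the assertion about $L^1[0,1]$ is in Proposition~\ref{prop:daugavet}. Propositions~\ref{prop:cube} and~\ref{prop:strict} give the counterexamples in (c).

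For (b), let $Y\subseteq X$ be isomorphic to $\ell^1$. Some quotient $Y/N$ is isomorphic to $L^1[0,1]$. Let $f$ be the lift of the function $d$ of Proposition~\ref{prop:daugavet} on $L^1[0,1]$. Both relative interiors are nonempty, and $\partial f$ is uniquely representable by Lemma~\ref{lem:lift}. Property (E1) fails for $f$ because it fails for $d$.
\end{proof}

\begin{Rem}
(i) L\~oo and Perreau~\cite{LP} found a non-SCD space with an unconditional basis. So the phenomenon of Proposition~\ref{prop:nonSCD} occurs even in such spaces.

(ii) The necessity in Theorem~B(a) is proved for $w^*$-unique representation. If uniqueness among all norm-lsc representatives is assumed instead, we have shown that the conclusion holds in separably SCD spaces and fails in $L^1[0,1]$. We do not know whether it then fails in every space that is not separably SCD.
\end{Rem}

\section{Case of Paramonotone and $3^*$-Monotone Operators}\label{sec:5}

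A monotone operator $A$ is \emph{paramonotone} if $y^*\in Ax$ whenever $(x,x^*),(y,y^*)\in\Gr A$ and $\ip{x-y}{x^*-y^*}=0$. It is \emph{$3^*$-monotone} if $F_A$ is finite on $\dom A\times\Img A$. We first show that, in finite dimensions, paramonotonicity extends from the graph to its convexification.

\begin{Lem}\label{lem:para}
Let $\dim X<\infty$, and let $A$ be maximal monotone and paramonotone. If
\[
P_A(x,x^*)+P_A(y,y^*)=\ip{x}{y^*}+\ip{y}{x^*},
\]
then $y^*\in Ax$.
\end{Lem}

\begin{proof}
For $\alpha=(a,a^*,s,t)$ and $\alpha'=(b,b^*,s',t')$ in $X\times X^*\times\R^2$, define the bilinear maps
\[
\beta(\alpha,\alpha')=st'+s't-\ip{a}{b^*}-\ip{b}{a^*},\qquad m(\alpha,\alpha')=\bigl(s'a,\ sb^*,\ ss',\ \ip{a}{b^*}\bigr).
\]
Let $\Omega$ be the closed convex cone generated by $e=(0,0,0,1)$ and the vectors $(z,1,q(z))$ with $z\in\Gr A$. Then $(z,1,t)\in\Omega$ if and only if $P_A(z)\le t$. By monotonicity, $\beta\ge0$ on $\Omega\times\Omega$. The closed cone
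\[
\Omega_0=\{\alpha\in\Omega:\beta(\alpha,\alpha)=0\}
\]
contains the generators. If $(z,1,t)\in\Omega_0$, then $q(z)=t\ge P_A(z)\ge F_A(z)$, so $z\in\Gr A$.

\textit{Step 1: $\Omega=\conv\Omega_0$.} The subspace $N=\Omega\cap(-\Omega)$ is $\beta$-orthogonal to $\Omega$, so $\Omega_0+N=\Omega_0$. The cone $\Omega/N$ is closed and pointed, and hence has a compact base. The convex hull of its closed subcone $\Omega_0/N$ is therefore closed. Thus $\conv\Omega_0$ is closed, and equals $\Omega$.

\textit{Step 2: if $\alpha,\alpha'\in\Omega_0$, $\beta(\alpha,\alpha')=0$ and $s+s'>0$, then $m(\alpha,\alpha')\in\Omega$.} When $s,s'>0$, this is paramonotonicity after scaling. When $s>0=s'$, apply that case to $\alpha$ and $\alpha'+\tau\alpha\in\Omega_0$, and let $\tau\downarrow0$. The case $s'>0=s$ is treated in the same way.

\textit{Step 3: conclusion.} By Step~1 there are finite decompositions
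\[
\bigl(x,x^*,1,P_A(x,x^*)\bigr)=\sum_i\alpha_i,\qquad\bigl(y,y^*,1,P_A(y,y^*)\bigr)=\sum_j\alpha_j',
\]
with $\alpha_i=(a_i,a_i^*,s_i,t_i)$ and $\alpha_j'=(b_j,b_j^*,s_j',t_j')$ in $\Omega_0$, and $s_1,s_1'>0$. By hypothesis the nonnegative numbers $\beta(\alpha_i,\alpha_j')$ sum to zero, so they all vanish.

We claim that $m(\alpha_i,\alpha_j')\in\Omega$ for all $i,j$. By Step~2, only the case $s_i=s_j'=0$ remains. Then $m(\alpha_1',\alpha_i)$ and $m(\alpha_j',\alpha_1)$ belong to $\Omega$, so
\[
0\le\beta\bigl(m(\alpha_1',\alpha_i),m(\alpha_j',\alpha_1)\bigr)=-s_1s_1'\ip{b_j}{a_i^*}=s_1s_1'\ip{a_i}{b_j^*}.
\]
Hence $m(\alpha_i,\alpha_j')=\ip{a_i}{b_j^*}\,e\in\Omega$. Summing over $i$ and $j$ gives $(x,y^*,1,\ip{x}{y^*})\in\Omega$. This vector lies in $\Omega_0$, and so $y^*\in Ax$.
\end{proof}

The counterexamples are skew perturbations of subdifferentials. Given biorthogonal pairs $(e_1,e_1^*)$ and $(e_2,e_2^*)$, put
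\[
Sx=\ip{x}{e_1^*}\,e_2^*-\ip{x}{e_2^*}\,e_1^*.
\]

\begin{Lem}\label{lem:skew}
If $\partial f$ is uniquely representable and $0\in\inte\dom f$, then $\partial f+S$ is maximal monotone and uniquely representable, and is not a subdifferential.
\end{Lem}

\begin{proof}
The shear $(x,x^*)\mapsto(x,x^*+Sx)$ is a linear homeomorphism that preserves $q$. It therefore preserves maximal monotonicity and identifies the Fitzpatrick families of $\partial f$ and $\partial f+S$.

Suppose that $\partial f+S=\partial h$. Integration along a segment $[x,y]\subseteq\inte\dom f$ gives $(h-f)(y)-(h-f)(x)=\ip{y}{Sx}$. Summing around the triangle with vertices $0$, $re_1$, $re_2$, for a small $r>0$, yields $0=r^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
(a) The operator $\partial i_{B_X}$ is uniquely representable by Proposition~\ref{prop:converse}. So Lemma~\ref{lem:skew} applies to $A=\partial i_{B_X}+S$. This operator is not linear, since its domain is $B_X$. It is $3^*$-monotone because $F_A(x,x^*)=i_{B_X}(x)+\|x^*-Sx\|$.

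(b) Let $\dim X<\infty$, and let $A$ be paramonotone and uniquely representable. Then $F_A=P_A=F_A^\#$. Choose $v^*$ such that $X\times\{v^*\}$ meets $\rint\dom F_A$, and put $f=F_A(\cdot,v^*)\in\Gamma_0(X)$. Let $y^*\in\partial f(x)$. By the sum rule~\cite[Theorem~23.8]{Rock}, there is $y\in X$ with $(y^*,y)\in\partial F_A(x,v^*)$, that is,
\[
P_A(x,v^*)+P_A(y,y^*)=\ip{x}{y^*}+\ip{y}{v^*}.
\]
Lemma~\ref{lem:para} gives $y^*\in Ax$. Thus $\Gr\partial f\subseteq\Gr A$, and $A=\partial f$ by maximality of $\partial f$.

Now let $\dim X=\infty$. Take $f=g\circ T$ from Proposition~\ref{prop:strict}, and define $S$ with the same biorthogonal sequence. By Lemma~\ref{lem:skew}, the operator $A=\partial f+S$ is uniquely representable and is not a subdifferential. It remains to check paramonotonicity. Let $x^*\in\partial f(x)$ and $y^*\in\partial f(y)$ satisfy
\[
\ip{x-y}{(x^*+Sx)-(y^*+Sy)}=0.
\]
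Since $S$ is skew, $G(x,y^*)+G(y,x^*)=\ip{x-y}{x^*-y^*}=0$. So $f$ is affine on $[x,y]$, and strict convexity of $g$ forces $Tx=Ty$. Hence $\partial f(x)=\partial f(y)$ and $Sx=Sy$, which gives $Ax=Ay$.
\end{proof}

\end{document}
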